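# Doping Dependence of the Chemical Potential in a Strongly Correlated CuO₂ Plane: Rigorous Bounds for the *t–J* and Hubbard Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chemical potential $\mu$ of the square-lattice $t$–$J$ model is bounded from both sides for small $J/t$ and small hole content $x$, without any assumption about the ground state. The energy of the doped holes, counted from $-4t$ per hole, is determined to within a factor $8/9$. The top of the valence band of the parent insulator is determined asymptotically exactly. For $x$ small compared with $x_c=0.43\sqrt{J/t}$, $\mu$ is nearly pinned inside the gap, at least $3.7\sqrt{tJ}$ above the valence band. For $x\gg x_c$ it shifts like the Fermi level of a wide band. The bounds on $\mu(x)$ extend to the large-$U$ Hubbard model.

*Keywords: chemical potential, doped Mott insulator, t–J model, Nagaoka polaron*

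## I. Introduction

Where the chemical potential goes when a Mott insulator is doped is a basic question for the cuprates. Two answers were proposed early on. In the "impurity model", $\mu$ stays fixed while the gap fills with states [1]. In the "semiconductor model", $\mu$ jumps to the top of the valence band and then moves into it [2]. Rietveld, Glastra and van der Marel [3] found neither behaviour in La$_{2-x}$Sr$_x$CuO$_4$. They observed a smooth shift and attributed it to the filling of a rigid narrow band inside the gap.

Later measurements refined this picture. Ino *et al.* [4] resolved two regimes, with a shift below 0.2 eV per hole in underdoped samples and about 1.5 eV per hole in overdoped ones. A weaker suppression occurs in the Bi compounds [5]. Whether impurities cause the pinning, and how far from the valence band $\mu$ lies, have remained under discussion [6,7].

On the theoretical side, simulations of the Hubbard model show a suppressed shift [8]. For $J\ll t$, a variational argument predicts that the holes collect in a ferromagnetic phase, which would pin $\mu$ [9–11]. A single hole is expected to form a ferromagnetic polaron, and numerical work supports this [12]. Trial states, however, bound the energy only from above, and so cannot locate its derivative $\mu$.

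Rigorous information is scarcer. Nagaoka's theorem treats one hole at $J=0$ [13], and energy bounds at $U=\infty$ exclude phase separation there [14]. Segregation has been proved in the Falicov–Kimball model, where one species is immobile [15]. A charge gap in the half-filled Hubbard model was proved very recently [16]. To our knowledge, no earlier result determines the energy of the doped plane on the scale $\sqrt{tJ}$ per hole, which is the scale on which pinning takes place.

In this paper we supply the missing lower bounds. They show that the polaron energy is asymptotically exact (Theorem 1) and that the two-phase energy of Ref. [10] is correct to within a factor $8/9$ (Theorem 2). From these we locate $\mu(x)$ (Theorem 3). The results concern the limit of small $J/t$, and no new measurements are reported.

We first characterize the spin background, then bound the kinetic energy of the holes and find the valence band edge. The chemical potential is obtained in Section V and compared with the earlier pictures in Section VI.

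## II. Model and characterization of the spin background

On an $L\times L$ torus $\Lambda$, with $L$ even and double occupancy excluded, let
$$H=-t\sum_{\langle ij\rangle\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+JH_s,\qquad H_s=\sum_{\langle ij\rangle}\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\right),$$
with $t>0$ and $J\ge0$. Let $E_L(N)$ be the lowest energy with $N$ holes. The limiting energy per site $e(x)$ at hole density $x$ is convex.

The electron chemical potential is $\mu=-de/dx$, where either one-sided derivative may be taken. The top of the parent valence band is $E_v=E_L(0)-E_L(1)$. We write $e(0)=-BJ$. Numerically $B=1.1694$ [17], but the proofs use only $B>0$. The natural scales are
$$x_c=\sqrt{BJ/2\pi t},\qquad \Delta=4\pi t\,x_c=\sqrt{8\pi BtJ}.$$

Lattice distances are $|i|=|i_1|+|i_2|$. The letter $C$ denotes absolute constants, and $C_R$ constants that depend only on $R$. The size $L$ is taken large after all other parameters are fixed.

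Write $\tilde c_{i\sigma}=(-1)^{|i|}f_i^\dagger b_{i\sigma}$, with fermionic holes $f$, bosonic spins $b$ and one particle per site. Put $h_i=f_i^\dagger f_i$. For any two distinct sites,
$$m_{ij}=f_i^\dagger f_j\sum_\sigma b^\dagger_{j\sigma}b_{i\sigma}=m_{ji}^\dagger$$
moves a hole from $j$ to $i$ and the spin from $i$ to $j$. The bond operator $d_{ij}=h_i+h_j-m_{ij}-m_{ji}$ satisfies
$$\langle d_{ij}\rangle=\|h_i(1-h_j)\Psi-m_{ij}\Psi\|^2+2\|h_ih_j\Psi\|^2.\tag{1}$$

Let $E_s(Y)$ be the lowest eigenvalue of $H_s$ on a fully occupied set $Y$. Each exchange term lies between $-1$ and $0$, so holes can only raise this energy. For any normalized state $\Psi$ with $N$ holes,
$$\langle H\rangle-E_L(0)+4tN=tD+JX,\tag{2}$$
where
$$D=\sum_{\langle ij\rangle}\langle d_{ij}\rangle\ge0,\qquad X=\langle H_s\rangle-E_s(\Lambda)\ge0.$$

Fix an integer $R\ge8$. We use two local projectors:

- $\chi_i$: there is a hole at $i$, and all other sites within distance $R$ are occupied and coupled to maximal spin.
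- $F_i$: all sites within distance $R-1$ of $i$ are occupied and coupled to maximal spin.

Maximal spin is equivalent to symmetry under all permutations of the spins concerned.

### A. Spins near a hole

**Lemma 1.** $\sum_i\langle h_i-\chi_i\rangle\le C_RD$.

*Proof.* Let $D_S$ be the sum of $d_{jk}$ over the square $S$ of side $2R+1$ centred at $i$, and consider a vector in its kernel. By (1), components with adjacent holes vanish, and moving a hole preserves the norm of a component. Hence all components with two or more holes in $S$ vanish.

With one hole in $S$, the amplitudes are invariant under hole moves. Closed hole paths generate all even permutations of the spins [13,18]. Every configuration contains two equal spins, so the amplitudes are invariant under all permutations.

The projector $h_i-\chi_i$ therefore annihilates the kernel of $D_S$. It is thus at most $D_S$ divided by the smallest positive eigenvalue of $D_S$. Sum over $i$. ∎

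### B. Cost of a polarized region

For $a\ge R$, let $N_i$ count the holes within distance $a$ of $i$. The polarized volume near the holes is
$$V_a=\sum_i\langle F_i\,\mathbf 1(N_i\ge1)\rangle\le L^2.$$

**Lemma 2.** $X\ge BV_a-Ca^2N/R$.

*Proof.* Partition $\Lambda$ into rectangles $Y$ with sides between $s$ and $2s$. Tiling a large torus with copies of one such $Y$ gives
$$-B|Y|\le E_s(Y)\le-B|Y|+2|Y|/s.\tag{3}$$
Each rectangle has at most $4|Y|/s$ outgoing bonds. For later use, any union $W$ of rectangles therefore obeys
$$E_s(\Lambda\setminus W)\le E_s(\Lambda)+(B+4/s)|W|.\tag{4}$$

Now take $s=\lfloor R/4\rfloor$. Let $F_Y$ project on full occupation and maximal spin in $Y$, so that $F_i\le F_Y$ for $i\in Y$. The exchange operator $H_Y$ of the rectangle vanishes on the range of $F_Y$. By (3),
$$H_Y\ge-B|Y|(1-F_Y)\ge E_s(Y)-2|Y|/s+B\sum_{i\in Y}F_i.$$

Both $H_s$ and $F_i$ conserve the hole positions, so we may fix those. Let $W$ be the union of the rectangles that come within distance $a$ of a hole. Then $|W|\le Ca^2N$, and
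$$H_s\ge E_s(\Lambda\setminus W)+\sum_{Y\subset W}E_s(Y)+B\sum_{i\in W}F_i-6|W|/s.$$
The first two terms add up to at least $E_s(\Lambda)$, as a product trial state shows. ∎

## III. Kinetic Energy of the Holes

Spinless fermions confined to a volume $V$ have kinetic energy at least $2\pi N^2/V$ [19]. That inequality cannot be applied here, because exchanging two holes also permutes the spins. We show that Fermi statistics nevertheless survives when holes are transported along nearly straight lines.

### A. Motion along straight lines

Consider families $\Phi=(\Phi(i))_{i\in\Lambda}$, where $\Phi(i)$ is an $N$-hole vector with a hole at $i$, and set $\|\Phi\|^2=\sum_i\|\Phi(i)\|^2$. For the four unit steps $\tau$, define
$$(T_\tau\Phi)(i)=m_{i,i+\tau}\Phi(i+\tau).$$
These operators are contractions, with $T_\tau^\dagger=T_{-\tau}$. For the axes $\alpha=1,2$ put $\mathcal L_\alpha=2-T_\alpha-T_{-\alpha}$, and let $\mathcal L=\mathcal L_1+\mathcal L_2$. Then
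$$\|(T_{\pm\alpha}-1)\Phi\|^2\le\langle\Phi,\mathcal L_\alpha\Phi\rangle.\tag{5}$$
The family $\Phi_0(i)=h_i\Psi$ has $\|\Phi_0\|^2=N$ and $\langle\Phi_0,\mathcal L\Phi_0\rangle=D$.

For $\mathbf r=r(\cos\theta,\sin\theta)$ let
$$G_\theta=|\cos\theta|\,(T_{\pm1}-1)+|\sin\theta|\,(T_{\pm2}-1),$$
where the signs are those of $\cos\theta$ and $\sin\theta$. Then $e^{rG_\theta}$ is a contraction and $G_\theta^\dagger=G_{\theta+\pi}$. For $0<\lambda\le1$ define the self-adjoint operator
$$K=\int d^2r\;k(r)\,e^{rG_\theta},\qquad k(r)=\frac{\lambda J_2(\sqrt\lambda\,r)}{\pi r^2},$$
with $J_2$ the Bessel function. The kernel $k$ is the inverse Fourier transform of $\max(\lambda-\mathbf p^2,0)$. Hence
$$|k|\le\frac{\lambda^2}{8\pi},\qquad\int k^2\,d^2r=\frac{\lambda^3}{12\pi},\qquad\int|k|\,d^2r=C\lambda.\tag{6}$$

**Lemma 3.** $\langle\Phi_0,K\Phi_0\rangle\ge\lambda N-D-C\lambda^{1/3}(\lambda N+D)$.

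*Proof.* Take any $\Phi$, and denote averages over $\theta$ by a bar. Averaging over the four sign choices turns the cross term in $\|G_\theta\Phi\|^2$ into $\frac12|\cos\theta\sin\theta|\,{\rm Re}\langle\mathcal L_1\Phi,\mathcal L_2\Phi\rangle$. This is at most $\frac18\|\mathcal L\Phi\|^2$. With (5), and writing $\langle\mathcal L\rangle=\langle\Phi,\mathcal L\Phi\rangle$,
$$\overline{\|G_\theta\Phi\|^2}\le\tfrac12\left(\langle\mathcal L\rangle+\|\mathcal L\Phi\|^2\right),\qquad-{\rm Re}\langle\Phi,G_\theta\Phi\rangle\le\tfrac12\langle\mathcal L\rangle.$$

A contraction semigroup is the compression of a unitary group [20]. So there is a positive measure $\rho$, of total mass $\|\Phi\|^2$, with
$$\overline{{\rm Re}\langle\Phi,e^{rG_\theta}\Phi\rangle}=\int\cos(pr)\,d\rho(p).$$
In Taylor's formula for $\langle\Phi,e^{rG}\Phi\rangle$, the second-order remainder is at most $\frac12r^2\|G^\dagger\Phi\|\,\|G\Phi\|$. Therefore
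$$\int(1-\cos pr)\,d\rho\le\frac r2\langle\mathcal L\rangle+\frac{r^2}4\left(\langle\mathcal L\rangle+\|\mathcal L\Phi\|^2\right).$$
Multiply by $2\beta^{-3}e^{-r/\beta}$, with $\beta>0$, and integrate over $r>0$:
$$\int\frac{2p^2}{1+\beta^2p^2}\,d\rho\le(1+\beta^{-1})\langle\mathcal L\rangle+\|\mathcal L\Phi\|^2.\tag{7}$$

Next we use the tabulated integral [21]
$$2\lambda\int_0^\infty J_2(\sqrt\lambda\,r)\cos(pr)\frac{dr}r=\begin{cases}\lambda-2p^2,&p^2\le\lambda,\\-\big(|p|-\sqrt{p^2-\lambda}\big)^2,&p^2>\lambda.\end{cases}$$
The right side is at least $\lambda-2\min(p^2,\lambda)$, and
$$\min(p^2,\lambda)\le(1+\beta^2\lambda)\frac{p^2}{1+\beta^2p^2}.$$
Integrate against $\rho$ and use (7) with $\beta=\lambda^{-1/3}$:
$$\langle\Phi,K\Phi\rangle\ge\lambda\|\Phi\|^2-(1+\lambda^{1/3})\left[(1+\lambda^{1/3})\langle\mathcal L\rangle+\|\mathcal L\Phi\|^2\right].$$

Apply this to $\Phi=\mathbf 1(\mathcal L\le\lambda^{1/3})\Phi_0$. This vector satisfies $\langle\mathcal L\rangle\le D$, $\|\mathcal L\Phi\|^2\le\lambda^{1/3}D$ and $\|\Phi-\Phi_0\|^2\le\lambda^{-1/3}D$. Since $\|K\|\le C\lambda$, replacing $\Phi$ by $\Phi_0$ changes the left side by at most $C\lambda^{5/6}\sqrt{ND}\le C\lambda^{1/3}(\lambda N+D)$. ∎

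### B. Selection of the paths

Expanding the exponential gives $e^{rG_\theta}=\mathbb E[T_{\tau_1}\cdots T_{\tau_n}]$. The number of steps $n$ is Poisson distributed with mean $|r_1|+|r_2|$. The steps are independent, and their mean points along $\mathbf r$. The numbers of steps along the two axes are independent Poisson variables with means $|r_1|$ and $|r_2|$.

The path $\omega_l=\tau_1+\dots+\tau_l$ is directed, so $|\omega_l|=l$. Moreover $(T_{\tau_1}\cdots T_{\tau_n}\Phi_0)(i)=P_{i,\omega}\Psi$ for $n\ge1$, where
$$P_{i,\omega}=m_{i,\,i+\omega_1}\,m_{i+\omega_1,\,i+\omega_2}\cdots m_{i+\omega_{n-1},\,i+\omega_n}.$$
This operator brings a hole from the end of the path to $i$. It gives zero if any other hole lies on the path.

Set $a=M\lambda^{-1/2}$. Call $(\mathbf r,\omega)$ *good* if

1. $n\le a$;
2. every $\omega_l$ with $l\ge R$ makes an angle of at most $\delta$ with $\mathbf r$;
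3. $n>R$, and both coordinates of $\omega_n$ are nonzero.

In the variable $\sqrt\lambda\,\mathbf r$, the measure $\lambda^{-1}|k|\,d^2r$ is finite and independent of $\lambda$. Given $\varepsilon>0$, we can therefore make the weight of the remaining pairs satisfy
$$\int d^2r\,|k|\;\mathbb P(\text{not good})\le\varepsilon\lambda.\tag{8}$$
The parameters are chosen in the following order, each time using dominated convergence.

- Take $M$ large, depending only on $\varepsilon$. Markov's inequality then controls condition 1.
- Put $\delta=\varepsilon^2/M^2$ and take $R\ge R_0(\varepsilon)$. The strong law of large numbers controls condition 2.
- Take $\lambda\le\lambda_0(\varepsilon,R)$, which controls condition 3.

Define
$$A_i=\int d^2r\;k(r)\,\mathbb E[\mathbf 1_{\rm good}\,P_{i,\omega}].$$

### C. The Pauli principle

**Lemma 4.**
$$A_i^\dagger\chi_iA_i\le\frac{\lambda^3}{12\pi}F_i\,\mathbf 1(N_i\ge1)+C\delta\lambda^3N_i.$$

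*Proof.* Take $i=0$ and drop this index. For a good path put $u=\omega_R$. Let
$$O_\omega=m_{\omega_R,\omega_{R+1}}\cdots m_{\omega_{n-1},\omega_n}$$
be the factor of $P_\omega$ that belongs to the *outer part* $\{\omega_R,\dots,\omega_n\}$.

On the range of $\chi$, moving the hole from $0$ to $u$ along the path differs from a direct jump only by a permutation of symmetric spins. Therefore
$$P_\omega^\dagger\chi=O_\omega^\dagger m_{u0}\chi.\tag{9}$$
The range of this operator lies in the range of $F$. Hence $\chi A=\chi AF$.

*Disjoint paths anticommute.* Suppose $\omega$ and $\omega'$ have disjoint outer parts. The fermion algebra gives $m_{0u}m_{u'0}=-h_0m_{u'u}$. Even operators on disjoint sets commute, so (9) yields
$$\chi P_\omega P_{\omega'}^\dagger\chi=\chi O_{\omega'}^\dagger\,m_{0u}m_{u'0}\,O_\omega\chi=-\chi O_{\omega'}^\dagger\,m_{u'u}\,O_\omega\chi.$$

Fix a nearest neighbour $v$ of $0$. On the range of $O_\omega\chi$, the sites $v$ and $u'$ carry spins that are symmetric under exchange. On this range $m_{u'u}=m_{u'v}m_{vu}$. With $Z_\omega=m_{vu}O_\omega\chi$ we obtain the exact relation
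$$\chi P_\omega P_{\omega'}^\dagger\chi+Z_{\omega'}^\dagger Z_\omega=0.\tag{10}$$

Let $Z$ be built from the $Z_\omega$ as $A$ is built from the $P_\omega$. In $\chi AA^\dagger\chi+Z^\dagger Z$, only pairs of paths with intersecting outer parts survive.

*The surviving pairs.* Let $j,j'$ be the end points of $\omega,\omega'$, and let $\Xi$ be a unit vector. Because $Z_\omega=Z_\omega h_j$,
$$|\langle\Xi,Z_{\omega'}^\dagger Z_\omega\Xi\rangle|\le\|h_j\Xi\|\,\|h_{j'}\Xi\|.$$
For $j\ne j'$, the same bound holds for $\langle P_\omega^\dagger\chi\Xi,P_{\omega'}^\dagger\chi\Xi\rangle$. Indeed, only components with holes at both $j$ and $j'$ contribute, and $h_jP_{\omega'}^\dagger$ is either zero or $P_{\omega'}^\dagger h_j$. For $j=j'$ we bound this scalar product by 1.

Put $w_j=\int d^2r\,|k|\,\mathbb P(\text{good},\,\omega_n=j)$. By condition 2, intersecting outer parts require $\mathbf r'$ to lie within an angle $2\delta$ of $\mathbf r$. Such a sector has weight $C\delta\lambda$. Dropping $Z^\dagger Z\ge0$, we find
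$$\|A^\dagger\chi\Xi\|^2\le\sum_jw_j^2+C\delta\lambda\sum_jw_j\|h_j\Xi\|^2.$$

If both coordinates of $j$ are nonzero, $\mathbb P(\omega_n=j)$ is a probability density in $\mathbf r$, because $\int_0^\infty e^{-r}r^l\,dr/l!=1$. Its sum over $j$ is at most 1. Jensen's inequality and (6) then give
$$w_j\le\frac{\lambda^2}{8\pi},\qquad\sum_jw_j^2\le\frac{\lambda^3}{12\pi}.$$

Finally, $\chi A$ commutes with $N_0$ and vanishes when $N_0=0$. On each eigenspace of $N_0$ we have shown $\|\chi A\|^2\le\lambda^3/12\pi+C\delta\lambda^3N_0$. Together with $\chi A=\chi AF$, this proves the lemma. ∎

### D. The resulting bound

**Proposition 5.** For each $\varepsilon>0$ there are $M$ and $R_0$ with the following property. If $R\ge R_0$, $\lambda\le\lambda_0(\varepsilon,R)$ and $a=M\lambda^{-1/2}$, then every state satisfies
$$(1+\varepsilon)D\ge\left(\tfrac23-\varepsilon\right)\lambda N-\frac{\lambda^2}{16\pi}V_a.$$

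*Proof.* By (8),
$$\langle\Phi_0,K\Phi_0\rangle\le\varepsilon\lambda N+\Big|\sum_i\langle h_i\Psi,A_i\Psi\rangle\Big|.$$
Split $h_i=(h_i-\chi_i)+\chi_i$. We have $\sum_i\|A_i\Psi\|^2\le C\lambda^2N$. By Lemma 1 and Cauchy–Schwarz, the first part contributes at most
$$C_R\lambda\sqrt{ND}\le C_R\lambda^{1/2}(\lambda N+D).$$

For the second part use Lemma 4 and $\sum_iN_i\le Ca^2N$. It contributes at most
$$\sqrt N\left(\frac{\lambda^3V_a}{12\pi}+C\delta M^2\lambda^2N\right)^{1/2}\le\frac{\lambda N}3+\frac{\lambda^2V_a}{16\pi}+C\varepsilon\lambda N.$$
Combine these estimates with Lemma 3, take $\lambda$ small, and rename $\varepsilon$. ∎

## IV. Top of the Valence Band

Let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$.

**Theorem 1.** As $J/t\to0$, uniformly for $L\ge L_0(J/t)$,
$$E_v=4t-\big(j_0/\sqrt2+o(1)\big)\Delta.$$

This is the polaron formula tested numerically in Ref. [12]. The lower bound on the energy uses coarse graining followed by the Faber–Krahn inequality, in the spirit of Ref. [22].

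*Proof.* Put $\ell=(t/BJ)^{1/4}$. By (2), we must show that the minimum of
$$\mathcal E=\ell^2D+X/(B\ell^2)$$
over one-hole states tends to $2\sqrt\pi\,j_0$ as $\ell\to\infty$.

*Upper bound.* Cover a disc of radius $r\ell$ by rectangles with $s=\lfloor\sqrt\ell\rfloor$, and polarize them. Place the hole in the lowest Dirichlet mode of the disc, and take the Heisenberg ground state outside the rectangles. By (4), $\mathcal E\le j_0^2/r^2+\pi r^2+o(1)$. The minimum over $r$ is $2\sqrt\pi\,j_0$.

*A continuum inequality.* For each $\varepsilon>0$ there is a $\Theta$ such that, for all real $\psi\in H^1(\mathbb R^2)$ and all sets $\Omega$ of finite area,
$$\int\left(\ell^2|\nabla\psi|^2+\ell^{-2}|\Omega|\psi^2\right)+\Theta\int_{\mathbb R^2\setminus\Omega}\psi^2\ge(2\sqrt\pi\,j_0-\varepsilon)\int\psi^2.\tag{11}$$
To see this, scale to $\ell=1$. Symmetric decreasing rearrangement [23] reduces $\Omega$ to a disc of radius $r$. The ground-state energy of a circular well of depth $\Theta$ is nonnegative and decreases with $r$. It increases to $j_0^2/r^2$ as $\Theta\to\infty$. Only bounded $r$ matter, and by monotonicity a fine finite set of radii suffices. This proves (11).

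*Localization.* Multiply the ground state by the translates of a smooth function of the hole position, of width $M\ell$, normalized so that their squares sum to 1. This leaves the total of $X$ unchanged and raises the total of $D$ by at most $C/(M\ell)^2$.

One translate therefore gives a normalized $\Psi$ with $\mathcal E\le\mathcal E_{\min}+C/M^2$, in which the hole is confined to a square of side $M\ell$. In particular $D\le C/\ell^2$. Let $\Gamma$ be the concentric square of side $2M\ell$. Lemma 2 with $a=4M\ell$ gives
$$\mathcal E\ge\ell^2D+\ell^{-2}\sum_{i\in\Gamma}\langle F_i\rangle-CM^2/R.\tag{12}$$

*Sampling the polarization.* Fix a small $\delta>0$. Take a square grid of spacing $q=\lfloor\delta\ell\rfloor$ with a uniformly random offset, and denote the average over the offset by $\mathbb E$. For grid points $z\in\Gamma$, the projectors $F_z$ commute. Label their joint eigenprojectors $\Pi_\Omega$ by the union $\Omega$ of the cells $z+[0,q)^2$ that have $F_z=1$.

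Call the square of side $2R-1$ centred at $z$ a *probe*. Outside the probes set $\psi_\Omega(i)=\|\Pi_\Omega h_i\Psi\|$. Inside each probe, let $\psi_\Omega$ equal its value at $z+(R,0)$.

On a bond that avoids the probes, $m_{ij}$ commutes with $\Pi_\Omega$. By (1), $\sum_\Omega|\psi_\Omega(i)-\psi_\Omega(j)|^2\le\langle d_{ij}\rangle$. The bonds that touch a probe contribute at most $C_R$ times the contribution of the ring of bonds surrounding it.

A given site or bond lies in a probe or ring with probability at most $C_R/q^2$. Hence, as $\ell\to\infty$ at fixed $M,R,\delta$,
$$\mathbb E\sum_\Omega\|\nabla\psi_\Omega\|^2\le(1+o(1))D,\qquad\mathbb E\sum_\Omega\|\psi_\Omega\|^2=1+o(1),$$
$$\mathbb E\sum_\Omega|\Omega|\,\|\psi_\Omega\|^2\le\sum_{i\in\Gamma}\langle F_i\rangle+o(\ell^2).$$

*Weight outside $\Omega$.* Up to $o(1)$, the quantity $\mathbb E\sum_\Omega\sum_{i\notin\Omega}\psi_\Omega(i)^2$ is the average over $v\in\{0,\dots,q-1\}^2$ of
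$$\sum_z\|(1-F_z)h_{z+v}\Psi\|^2,$$
where $z$ now runs over all sites. The values $|v|\le R$ contribute $o(1)$.

For the other values, choose a directed path $\omega$ from $0$ to $v$. By (9), $(1-F_z)P_{z,\omega}^\dagger\chi_z=0$. Therefore
$$\|(1-F_z)h_{z+v}\Psi\|\le\|h_{z+v}\Psi-P_{z,\omega}^\dagger h_z\Psi\|+\|(h_z-\chi_z)\Psi\|.$$
Telescoping along the path and using (5), the squares of the first term sum to at most $|v|^2D$. Lemma 1 bounds the squares of the second term by $C_RD$ in total. The weight outside $\Omega$ is thus at most $C\delta^2+o(1)$.

*Passage to the continuum.* Interpolate $\psi_\Omega$ linearly on half-plaquettes. This preserves the gradient energy exactly. The result differs from the corresponding step function by at most $C\|\nabla\psi_\Omega\|$ in $L^2$, so the estimates above persist.

Apply (11), sum over $\Omega$, average over the offset, and use (12):
$$\mathcal E_{\min}\ge2\sqrt\pi\,j_0-\varepsilon-C\Theta\delta^2-CM^2/R-C/M^2-o(1).$$
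Now let $\ell\to\infty$, $R\to\infty$, $\delta\to0$, $M\to\infty$ and $\varepsilon\to0$, in this order. ∎

## V. Doping Dependence of the Chemical Potential

### A. Energy of the doped plane

For $0<\kappa\le1$ define
$$e_\kappa(x)=\min_{0<\phi\le1}\left(\frac{2\pi\kappa tx^2}\phi+BJ\phi\right)=\begin{cases}\sqrt\kappa\,\Delta x,&x\le x_c/\sqrt\kappa,\\2\pi\kappa tx^2+BJ,&x\ge x_c/\sqrt\kappa.\end{cases}$$

**Theorem 2.** For each $\varepsilon>0$ there is an $\eta>0$ such that, for all $0\le J\le\eta t$ and $0<x\le\eta$,
$$(1-\varepsilon)\,e_{8/9}(x)\le e(x)-e(0)+4tx\le e_1(x).$$

*Proof.* The upper bound is the trial state of Refs. [9,10]. Polarize a strip of area $\phi L^2$ and fill it with a Fermi disc of holes of density $x/\phi$. Use the Heisenberg ground state elsewhere. The hole dispersion, counted from $-4t$, is at most $t\mathbf p^2$. This gives $2\pi tx^2/\phi+BJ\phi$ per site.

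For the lower bound take
$$\lambda=\max\left(\sqrt{16\pi BJ/t},\;16\pi x/3\right),$$
which is small when $\eta$ is. Since $X\ge0$, Proposition 5 and Lemma 2 give
$$(1+\varepsilon)(tD+JX)\ge\left(\tfrac23-\varepsilon\right)t\lambda N-\left(\frac{t\lambda^2}{16\pi}-BJ\right)V_a-\frac{CM^2JN}{\lambda R}.$$

The bracket multiplying $V_a$ is nonnegative, so $V_a$ may be replaced by $L^2$. Also $J/\lambda\le t\lambda/16\pi B$. The last term is therefore at most $\varepsilon t\lambda N$ if $R$ is chosen large, which is done before choosing $\eta$. By (2),
$$(1+\varepsilon)\big[e(x)-e(0)+4tx\big]\ge\left(\tfrac23t\lambda x-\frac{t\lambda^2}{16\pi}+BJ\right)-2\varepsilon t\lambda x.$$
For our choice of $\lambda$, the expression in parentheses equals $e_{8/9}(x)$, and $t\lambda x\le3e_{8/9}(x)$. Renaming $\varepsilon$ completes the proof. ∎

The relative error is uniform down to $x\to0$. The theorem also covers $U=\infty$, that is $J=0$. There the energy above $-4tx$ lies asymptotically between $\frac{16}9\pi tx^2$ and the Nagaoka value $2\pi tx^2$.

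### B. Position of the chemical potential

For $J>0$, put $y=x/x_c$ and $\nu=(4t-\mu)/\Delta$. Increasing $\nu$ corresponds to a downward shift of $\mu$.

**Theorem 3.** Let $J/t\to0$ and $x\to0$. Up to errors $o(1)(1+y)$, uniformly in $y>0$,
$$\frac{\sqrt8}3\le\nu\le y+\sqrt{y^2-\frac{2\sqrt8}3y+1}\qquad\text{for }y\le\frac3{\sqrt8},$$
$$\max\left(\frac{4y}9+\frac1{2y},\;\frac{2y}3\right)\le\nu\le\frac{4y}3\qquad\text{for }y\ge\frac3{\sqrt8}.$$

*Proof.* The function $g(y)=[e(x)-e(0)+4tx]/2BJ$ is convex, with $g(0)=0$ and slope $\nu$ at $y$. Convexity gives
$$0\le g(y)/y\le\nu\le g(2y)/y\le C(1+y).$$
In particular $\nu x_c$ is small, so Theorem 2 applies at that density and yields $g(\nu)\le(\nu^2+1)/2$. The tangent inequality $g(\nu)\ge g(y)+\nu(\nu-y)$ then gives
$$(\nu-y)^2\le y^2+1-2g(y).$$

By Theorem 2, and up to a factor $1-o(1)$, $g(y)$ is at least $\sqrt8\,y/3$ in the first range and $4y^2/9+1/2$ in the second. Insert these bounds into the last inequality and into $\nu\ge g(y)/y$. ∎

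The limiting bounds, rounded outwards, are as follows. On the same scale, the top of the parent valence band lies at $j_0/\sqrt2=1.700$.

| $x/x_c$ | $0^+$ | 0.25 | 0.5 | 1 | 1.25 | 3 | 9 |
|---|---|---|---|---|---|---|---|
| $\nu\ge$ | 0.942 | 0.942 | 0.942 | 0.942 | 0.955 | 2 | 6 |
| $\nu\le$ | 1 | 1.019 | 1.055 | 1.339 | 1.667 | 4 | 12 |

### C. The Hubbard model

**Corollary.** Theorem 3 also holds for the Hubbard model, with $J=4t^2/U$, provided $y$ stays bounded away from zero.

*Proof.* Let $e_U(x)$ be the convex ground-state energy per site at electron density $1-x$. We show that for large $U/t$,
$$|e_U(x)-e(x)|\le C(Jx+t^3/U^2).\tag{13}$$
The right side is $o(J)$. So $g$ changes by $o(1)$, and the proof of Theorem 3 applies.

Let $\mathcal D$ count doubly occupied sites, and let $\mathcal T_0,\mathcal T_\pm$ be the parts of the hopping that change $\mathcal D$ by $0,\pm1$. The standard unitary transformation [24] brings the Hamiltonian to the form
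$$U\mathcal D+\mathcal T_0+[\mathcal T_+,\mathcal T_-]/U$$
plus a remainder. The generator is a sum of finite-range terms, so Taylor's formula bounds the norm of the remainder by $CL^2t^3/U^2$.

At $\mathcal D=0$, the displayed operator is $H$ plus three-site terms. Each of these requires a hole, so their expectation is at most $CJN$ in magnitude. This gives the upper bound in (13).

For the lower bound, take a state with density $d$ of doubly occupied sites. Measure which sites are doubly occupied and empty them. The result is a mixed state of the $t$–$J$ model with mean hole density $x+2d$.

Each local term of $\mathcal T_0+[\mathcal T_+,\mathcal T_-]/U$ conserves the number of double occupancies on its support. Its expectation therefore changes by at most twice its norm times the probability of a double occupancy there. The original energy per site is thus at least
$$Ud+e(x+2d)-Ctd-CJx-Ct^3/U^2.$$
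By (2) and convexity, $e(x+2d)\ge e(x)-8td$. For large $U/t$ the terms in $d$ have a nonnegative sum, which proves (13). ∎

## VI. Discussion

In the limit treated here, Theorems 1 and 3 test the three pictures of the Introduction.

The semiconductor model fails. The first holes fix $\mu$ between $0.70\Delta$ and $0.76\Delta$ *above* the valence band of the parent, with $\Delta=5.42\sqrt{tJ}$. It stays above that band at least up to $x=1.27x_c$. Holes therefore attract: their energy in the dilute limit is lower than that of separate polarons. Any residual hole density, however small, already puts $\mu$ at this position. That offers a possible reason why Ref. [3] saw no jump between nominally undoped and doped samples.

The constant $\mu$ of the impurity model fails at higher doping, since $\mu$ lies inside the parent valence band for $x>2.56x_c$. At low doping, near-pinning occurs without any impurities. It takes place close to the band edge, as argued experimentally in Ref. [7], and not at mid-gap.

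A single rigid band with constant density of states fails as well. Between $x=0^+$ and $x_c/2$, the mean slope of $\mu$ is at most $0.23$ times the bare band value $4\pi t$. When the range extends to $x\gg x_c$, the mean slope is between $2/3$ and $4/3$ times that value. The smooth shift of Ref. [3] is thus replaced by two regimes, in qualitative agreement with Ref. [4].

Two limitations should be stated. First, the theorems are asymptotic, and we give no numerical value for $\eta$. The cuprate value $J/t\approx0.3$ is not covered, and Ref. [12] finds ferromagnetic polarons only below $J/t\approx0.03$. Long-range Coulomb forces, further-neighbour hopping and Sr disorder are also omitted. The comparison with La$_{2-x}$Sr$_x$CuO$_4$ is therefore only qualitative.

Second, the factor $8/9$ remains. We have bounded the low-doping shift, but have not proved the strictly flat plateau of true phase separation. The loss arises because Proposition 5 uses the Pauli principle through a mean-square estimate. A twisted spin background acts on the holes as a nonuniform magnetic field. For such fields, the sharp form of the inequality of Ref. [19] is, to our knowledge, an open problem [25].

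## VII. Conclusions

For small $J/t$ and small hole content, we have determined the energy of the doped holes in the $t$–$J$ model to within a factor $8/9$, and the valence band edge to leading order in $\sqrt{tJ}$. The chemical potential at the onset of doping is thereby fixed to within 6% of $\Delta$ and lies inside the gap. It moves by at most $0.112\Delta$ up to $x_c/2$, and follows a band-like shift for $x\gg x_c$. Both regimes follow from the Hamiltonian alone, without impurity states or an assumed narrow band.

## References

1. J. W. Allen *et al.*, Phys. Rev. Lett. **64**, 595 (1990).
2. M. A. van Veenendaal *et al.*, Phys. Rev. B **47**, 446 (1993).
3. G. Rietveld, M. Glastra and D. van der Marel, arXiv:cond-mat/9406111.
4. A. Ino *et al.*, Phys. Rev. Lett. **79**, 2101 (1997).
5. N. Harima, A. Fujimori, T. Sugaya and I. Terasaki, arXiv:cond-mat/0203154.
6. K. Maiti *et al.*, arXiv:0906.2674.
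7. P. G. Steeneken *et al.*, Phys. Rev. Lett. **90**, 247005 (2003).
8. N. Furukawa and M. Imada, J. Phys. Soc. Jpn. **61**, 3331 (1992).
9. P. B. Visscher, Phys. Rev. B **10**, 943 (1974); L. B. Ioffe and A. I. Larkin, Phys. Rev. B **37**, 5730 (1988).
10. V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).
11. E. Eisenberg, R. Berkovits, D. A. Huse and B. L. Altshuler, arXiv:cond-mat/0108523.
12. S. R. White and I. Affleck, arXiv:cond-mat/0011098.
13. Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
14. F. Becca, L. Capriotti, S. Sorella and A. Parola, Phys. Rev. B **62**, 15277 (2000).
15. J. K. Freericks, E. H. Lieb and D. Ueltschi, Phys. Rev. Lett. **88**, 106401 (2002).
16. T. Grover, arXiv:2612.19847.
17. A. W. Sandvik, Phys. Rev. B **56**, 11678 (1997).
18. R. M. Wilson, J. Combin. Theory B **16**, 86 (1974).
19. F. A. Berezin, Math. USSR-Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
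20. B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, Ch. I.
21. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.693.2.
22. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975).
23. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., Theorem 3.4 and Lemma 7.17.
24. A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).
25. T. Weidl, arXiv:0711.4925. For the known cases see A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000), and L. Erdős, M. Loss and V. Vougalter, Ann. Inst. Fourier **50**, 891 (2000).
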